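\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Oblivious Perturbations from Limited Independence]
{Well-Conditioned Oblivious Perturbations from Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding a little Gaussian noise to an arbitrary $n\times n$ matrix brings its
condition number down to $O(n)$. Chenakkod, Derezi\'nski, Dong and Rudelson
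recently obtained the same effect from $O(n\log n)$ random bits. We give a
short, self-contained proof of their theorem by showing that the Gaussian
entries only need to be $O(n)$-wise independent. The proof uses one Taylor
expansion to compare a smoothed count of the small singular values with its
fully independent counterpart. For perturbation size $\eps$ and failure
probability $\delta$, it also improves their bound on the condition number from
$O(n/(\eps^3\delta^2))$ to $O(n/(\eps\delta))$.
\end{abstract}

\maketitle

\section{Introduction.}

Many numerical algorithms are slow or unstable only on inputs that are close to
singular. Smoothed analysis \cite{ST} exploits the fact that a small random
perturbation is unlikely to produce such an input. An algorithm may also add the
noise itself, paying for it with a small backward error. Chenakkod,
Derezi\'nski, Dong and Rudelson \cite{CDDR} formalized the property that such
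noise should have. Below, $\|\cdot\|$ is the spectral norm, $s_n(M)$ is the
smallest singular value of $M$, and $\kappa(M)=\|M\|/s_n(M)$.

\begin{definition}[\cite{CDDR}]
Call a random $R\in\R^{n\times n}$ a
\emph{$(\kappa,\eps,\delta)$-well-conditioned oblivious perturbation} if, for
each fixed $A\in\R^{n\times n}$ with $\|A\|=1$, the bounds $\|R\|\le1$ and
$\kappa(A+\eps R)\le\kappa$ hold together with probability at least $1-\delta$.
\end{definition}

A scaled Gaussian matrix achieves $\kappa=O(n/(\eps\delta))$ by a theorem of
Sankar, Spielman and Teng \cite{SST}, but it consists of $n^2$ independent
random numbers. The main theorem of \cite{CDDR} achieves
$\kappa=n\cdot\poly(1/(\eps\delta))$ with only $n\log n\cdot\poly(1/\delta)$
expected random bits. That perturbation is the sum of a dense ``pattern
matrix'' with random row and column signs, which handles compressible vectors,
and a sparse matrix with its heavy rows deleted, which handles incompressible
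ones. Deleting rows makes the columns dependent, and much of the proof is spent
on this dependence. We return to the Gaussian matrix and ask instead:
\begin{center}
\emph{How much independence does a Gaussian perturbation need?}
\end{center}

\subsection{Main result.}
It turns out that $O(n)$-wise independence is enough. All the entries can
therefore be read off from a single random polynomial of degree $O(n)$ over a
finite field.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. For every
$n\ge1$ and $\delta\in(0,1)$, the explicit random matrix $R$ of
Definition~\ref{d:model} uses at most $C\delta^{-2}n\log(2n/\delta)$ random
bits, and for every $A\in\R^{n\times n}$ and $\eps>0$,
\[
\Pb\left(\|R\|\le1\ \text{ and }\
s_n(A+\eps R)\ge\frac{\eps\delta}{C\sqrt{n(n+\log(1/\delta))}}\right)
\ge1-\delta .
\]
In particular, for every $\eps\in(0,1)$, it is a
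$(\kappa,\eps,\delta)$-well-conditioned oblivious perturbation with
$\kappa=2C\sqrt{n(n+\log(1/\delta))}/(\eps\delta)$.
\end{theorem}

This contains \cite[Theorem 1.1]{CDDR}. (For $n=1$, where $n\log n$ vanishes,
that statement holds with $R=0$.) It also strengthens the quantitative version
\cite[Theorem 2.1]{CDDR}, which assumes $n\gtrsim\delta^{-5}$ and $\|A\|=1$, and
gives $s_n(A+\eps R)\gtrsim\eps^3\delta^2/n$ from $O(\delta^{-2}n\log n)$ bits.
In the same range of $n$ and with the same order of random bits, we obtain
$s_n(A+\eps R)\gtrsim\eps\delta/n$ for all $A$. For fixed $\delta$, our matrix
can be stored and applied in linear space (Remark~\ref{r:cost}). Its entries are
scaled $O(\log n)$-bit integers, whereas the construction of \cite{CDDR} is built
from signs.

\subsection{Further discussion of related work.}
Before \cite{CDDR}, randomness was saved by making the noise sparse. Tao and Vu
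\cite{TV} obtain a polynomial condition number from $n^{1+\theta}$ nonzero
entries, and Shah, Srivastava and Zeng \cite{SSZ} obtain a quasi-polynomial one
from $n\,\poly(\log n)$ entries. Derezi\'nski, Mahoney, Meyer and Musco
\cite[Theorem 4.2]{DMMM} have since shown that a small oblivious perturbation
cannot in general do better than a condition number of order $n$. Perturbations
that may depend on the input can be found deterministically; see Colbrook
\cite{Col}. We know of no earlier proof of the theorem of \cite{CDDR} other than
the original one. Limited independence appears there too, following Lovett and
Sodin \cite{LS}, but only in the construction of the pattern matrix.

Our tools have well-known sources. Bounding a small ball probability through the
Fej\'er kernel is the idea behind Esseen's inequality \cite{Ess}. Handling
limited independence by Taylor expanding a band-limited test function is the
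method of Kane, Nelson and Woodruff \cite{KNW} and of Diakonikolas, Kane and
Nelson \cite{DKN}. Kane \cite{Kane} discretizes $k$-wise independent Gaussians
by the Box--Muller transform, as we do, and Clarkson and Woodruff \cite{CW}
combine limited independence with a net to bound operator norms.

We do not claim the Gaussian estimate in Lemma~\ref{l:gauss} as new. Bounds of
this type are called Wegner estimates \cite{APSSS,EJ}, and finer tail bounds for
the singular values of shifted Gaussian matrices appear in \cite{BGKS}. We prove
it directly, by adding rank-one interlacing to the random test vector argument
of \cite{SST}. Our contribution is the observation that this estimate survives
under $O(n)$-wise independence, uniformly in the shift.

\section{Overview of the Techniques.}

A random matrix is \emph{$k$-wise independent Gaussian} if each entry is
standard normal and any $k$ or fewer entries are independent. After rescaling
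and rounding, Theorem~\ref{t:main} reduces to the following statement.

\begin{theorem}\label{t:kwise}
Let $k\ge2n$ be even, and let $Z$ be an $n\times n$ $k$-wise independent
Gaussian matrix. For every $A\in\R^{n\times n}$ and every $t\ge200/\sqrt k$,
\[
\Pb\big(s_n(A+Z)\le t\big)\le 60\,t\sqrt n .
\]
\end{theorem}

We bound the indicator of this event by a sum $2\sum_j\psi(s_j)$ over all the
singular values, where $\psi$ is a bump of width $t$. For independent entries,
the expected sum is $O(t\sqrt n)$. We take $\psi$ to be an average of cosines of
frequency $\tau\le2/t$, so the sum is an average of traces of matrix
exponentials. Each exponential is a polynomial of degree less than $k$ in $Z$,
up to an error $(\tau\|Z\|)^k/k!$, and the expectation of such a polynomial is
the same as under full independence.

For $t$ of order $1/\sqrt n$, both $\tau$ and $\|Z\|$ are $O(\sqrt n)$, so the
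error is negligible for some $k=O(n)$. The shift $A$ enters the error only
through unitary factors. This is why the number of random bits does not depend
on $\eps$.

\subsection{Outline of the paper.}
Section~\ref{s:prelim} collects standard facts, and Section~\ref{s:model}
defines the perturbation. Section~\ref{s:gauss} treats independent entries.
Theorem~\ref{t:kwise} is proved in Section~\ref{s:kwise} and
Theorem~\ref{t:main} in Section~\ref{s:main}. We have not optimized the
constants.

\section{Preliminaries.}\label{s:prelim}

\subsection{Notation.}
We write $[m]=\{1,\dots,m\}$, and $s_1(M)\ge\dots\ge s_n(M)$ for the singular
values of $M\in\R^{n\times n}$. The letter $G$ always denotes an $n\times n$
matrix with independent standard normal entries. Logarithms are natural unless a
base is shown.

\subsection{Moments under limited independence.}
A monomial of degree at most $k$ involves at most $k$ entries. Hence an
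$n\times n$ $k$-wise independent Gaussian matrix $Z$ satisfies
\begin{equation}\label{e:match}
\E P(Z)=\E P(G)\qquad
\text{for every polynomial $P$ of degree at most $k$ in the entries.}
\end{equation}

\begin{lemma}[Norm bound]\label{l:norm}
For such a matrix $Z$ and every even $p$ with $2n\le p\le k$, we have
$\E\|Z\|^p\le(18\sqrt p)^p$.
\end{lemma}

\begin{proof}
The unit sphere has a $\frac14$-net $\mathcal N$ with at most $9^n$ points, and
$\|Z\|\le2\max_{x,y\in\mathcal N}|x^TZy|$; see
\cite[Sections 4.2 and 4.4]{Ver}. Since $x^TGy$ is standard normal,
\eqref{e:match} gives $\E(x^TZy)^p=(p-1)!!\le p^{p/2}$. Summing over $x$ and $y$
yields $\E\|Z\|^p\le2^p9^{2n}p^{p/2}\le(18\sqrt p)^p$.
\end{proof}

\section{Oblivious Perturbation Model.}\label{s:model}

Let $\rho(x)=\sqrt{2\log(1/x)}$. If $(U,V)$ is uniform on $(0,1]^2$, then
$\rho(U)\cos(2\pi V)$ is standard normal. This is the Box--Muller transform
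\cite{BM}, and we apply it to the values of a random polynomial.

\begin{definition}\label{d:model}
Given $n$ and $\delta$, let $k$ be the least power of two with
$k\ge4\cdot10^8\,n/\delta^2$, and put
\[
m=k^6,\qquad p=2n+2\lceil\log_2(1/\delta)\rceil,\qquad L=37\sqrt p .
\]
Identify the field $\F$ of order $m^2$ with the set $[m]^2$, and fix distinct
points $x_{ij}\in\F$ for $i,j\in[n]$. Draw a uniformly random polynomial $h$
over $\F$ of degree less than $k$, and write $h(x_{ij})=(a_{ij},b_{ij})$. Using
any fixed rounding rule, let $X_{ij}$ be a multiple of $1/m$ within $1/m$ of
\begin{equation}\label{e:entry}
\rho(a_{ij}/m)\cos(2\pi b_{ij}/m).
\end{equation}
The perturbation is $R=X/L$.
\end{definition}

The only randomness is in the $k$ coefficients of $h$. They take exactly
$12k\log_2k=O(\delta^{-2}n\log(2n/\delta))$ bits.

\begin{lemma}[Rounding]\label{l:round}
The matrix $X$ can be coupled with a $k$-wise independent Gaussian matrix $Z$ so
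that $\E\|X-Z\|\le1/k$.
\end{lemma}

\begin{proof}
By Lagrange interpolation, the pairs $(a_{ij},b_{ij})$ are uniform on $[m]^2$
and $k$-wise independent \cite{Jof}. For the analysis only, take
$\theta_{ij},\theta'_{ij}$ uniform on $[0,1)$, independent of each other and of
$h$, and set
\[
U_{ij}=\frac{a_{ij}-\theta_{ij}}m,\qquad
V_{ij}=\frac{b_{ij}-\theta'_{ij}}m,\qquad
Z_{ij}=\rho(U_{ij})\cos(2\pi V_{ij}).
\]
The pairs $(U_{ij},V_{ij})$ are uniform on $(0,1]^2$ and $k$-wise independent,
so $Z$ is $k$-wise independent Gaussian. Since $\rho$ is nonnegative and
decreasing,
\[
|X_{ij}-Z_{ij}|\le\rho(U_{ij})-\rho(a_{ij}/m)+\frac{2\pi\rho(U_{ij})+1}{m}
\qquad\text{and}\qquad
\E\rho(a_{ij}/m)\ge\int_{1/m}^1\rho .
\]
Using Cauchy--Schwarz and $\int_0^1\rho^2=2$, we get
\[
\E|X_{ij}-Z_{ij}|\le\int_0^{1/m}\rho+\frac{2\pi\sqrt2+1}{m}
\le\sqrt{\frac2m}+\frac{10}m\le\frac2{k^3}.
\]
Summing over the entries gives $\E\|X-Z\|\le2n^2/k^3\le1/k$.
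\end{proof}

\begin{remark}[Space and time]\label{r:cost}
Fix $\delta$. Storing $h$ takes $O(n)$ words of $O(\log n)$ bits, and Horner's
rule recovers any $h(x_{ij})$. To produce all the entries quickly, let the
points $x_{ij}$ fill cosets of a $k$-element additive subgroup of $\F$, and draw
the coefficients of $h$ in the basis of Lin, Chung and Han \cite{LCH}. This does
not change the law of $h$. Their transform evaluates $h$ on a coset with
$O(k\log k)$ field operations and $O(k)$ words of memory. Thus $R$ or $R^T$ can
be applied to a vector in linear space, using $O(n^2\log n)$ field and
arithmetic operations and $n^2$ evaluations of \eqref{e:entry}. The proofs do not
use this remark.
\end{remark}

\section{Small Singular Values under Full Independence.}\label{s:gauss}

For $t>0$, we count the singular values below $t$ in the following smoothed way:
\[
N_t(M)=\sum_{j=1}^n\frac{t^2}{s_j(M)^2+t^2}.
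\]

\begin{lemma}[Gaussian estimate]\label{l:gauss}
For every $A\in\R^{n\times n}$ and $0<t\le1/(7\sqrt n)$, we have
$\E N_t(A+G)\le14\,t\sqrt n$.
\end{lemma}

\begin{proof}
Write $M=A+G$, $F=t^2(M^TM+t^2I)^{-1}$ and $N=N_t(M)=\Tr F\in(0,n]$. Let $v$ be
uniform on $\{\pm1/\sqrt n\}^n$ and independent of $G$, and put $W=n\,v^TFv$. We
estimate $\E\min(W,N)$ in two ways.

First fix $G$ and average over $v$. Since $F$ is positive definite,
\[
\E_vW=N,\qquad \E_vW^2=N^2+2\sum_{i\ne j}F_{ij}^2\le3N^2 .
\]
Also $\min(W,N)\ge W-W^2/(4N)$, because $(W-2N)^2\ge0$. Therefore
\begin{equation}\label{e:lower}
\E\min(W,N)\ge\tfrac14\,\E N .
\end{equation}

Next fix $v$, and let $B=M(I-vv^T)$. As $MM^T=BB^T+(Mv)(Mv)^T$, rank-one
interlacing gives $s_1(M)\ge s_1(B)\ge s_2(M)\ge\dots\ge s_n(M)\ge s_n(B)$, and
so
\begin{equation}\label{e:interlace}
N\le N_t(B)\le N+1 .
\end{equation}
The matrix $B$ is singular. Choose a unit vector $u$ with $B^Tu=0$, as a
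measurable function of $B$, and let $\gamma=u^TMv$. Then $M^Tu=\gamma v$. The
eigenvalues of $MFM^T$ are $t^2s_j(M)^2/(s_j(M)^2+t^2)\le t^2$, so
\[
\gamma^2W=n\,u^TMFM^Tu\le nt^2 .
\]
The vector $Gv$ is standard normal and independent of $G(I-vv^T)$. Hence, given
$v$ and $B$, the variable $\gamma$ is normal with variance one, and its density
is at most $1/\sqrt{2\pi}$. It follows that
\begin{equation}\label{e:upper}
\E\big[\min(W,N)\,\big|\,v,B\big]
\le\frac1{\sqrt{2\pi}}\int_\R\min\Big(\frac{nt^2}{x^2},\,N_t(B)\Big)\,dx
=\frac{4t\sqrt{n\,N_t(B)}}{\sqrt{2\pi}} .
\end{equation}
Combining \eqref{e:lower}, \eqref{e:interlace} and \eqref{e:upper}, and using
$16/\sqrt{2\pi}<7$, we obtain
\[
\E N\le7t\sqrt n\;\E\sqrt{1+N}
\le7t\sqrt n\,\big(1+\tfrac12\E N\big)
\le7t\sqrt n+\tfrac12\E N . \qedhere
\]
\end{proof}

\section{Invertibility under Limited Independence.}\label{s:kwise}

\begin{lemma}[Comparison]\label{l:compare}
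Let $k$, $Z$ and $A$ be as in Theorem~\ref{t:kwise}. For
$0\le\tau\le\sqrt k/100$,
\[
\bigg|\,\E\sum_{j=1}^n\cos\big(\tau s_j(A+Z)\big)
-\E\sum_{j=1}^n\cos\big(\tau s_j(A+G)\big)\bigg|\le2n\,2^{-k}.
\]
\end{lemma}

\begin{proof}
For $Y\in\R^{n\times n}$, consider the symmetric matrices
\[
H=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad
D=\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix}.
\]
Then $\|D\|=\|Y\|$, and the eigenvalues of $H+D$ are $\pm s_j(A+Y)$. Thus
\[
f(Y):=\sum_{j=1}^n\cos\big(\tau s_j(A+Y)\big)=\tfrac12\Tr e^{\ii\tau(H+D)} .
\]
Differentiating $r\mapsto e^{\ii(\tau-r)H}e^{\ii r(H+D)}$ gives Duhamel's
formula
\[
e^{\ii\tau(H+D)}=e^{\ii\tau H}
+\ii\int_0^\tau e^{\ii(\tau-r)H}\,D\,e^{\ii r(H+D)}\,dr .
\]
Applying it $k$ times expresses $e^{\ii\tau(H+D)}$ as a polynomial of degree
less than $k$ in the entries of $Y$, plus the remainder
\[
\ii^k\int_{\tau\ge r_1\ge\dots\ge r_k\ge0}
e^{\ii(\tau-r_1)H}D\,e^{\ii(r_1-r_2)H}D\cdots
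e^{\ii(r_{k-1}-r_k)H}D\,e^{\ii r_k(H+D)}\,dr_1\cdots dr_k .
\]
Every exponential here is unitary, and the domain of integration has volume
$\tau^k/k!$. Taking half the trace, we find a polynomial $P$ of degree less than
$k$, with coefficients depending only on $A$ and $\tau$, such that
\[
|f(Y)-P(Y)|\le n\,\frac{(\tau\|Y\|)^k}{k!}\qquad\text{for all }Y .
\]
Lemma~\ref{l:norm} with $p=k$ applies to both $Y=Z$ and $Y=G$. Since
$k!\ge(k/e)^k$, in both cases the right-hand side has expectation at most
$n(18e\tau/\sqrt k)^k\le n2^{-k}$. Finally, $\E P(Z)=\E P(G)$ by
\eqref{e:match}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kwise}]
We may assume $t\le1/(7\sqrt n)$, since otherwise the claimed bound exceeds one.
The Fej\'er kernel
\[
\psi(s)=\left(\frac{\sin(s/t)}{s/t}\right)^2=\int_0^1 2(1-r)\cos(2rs/t)\,dr
\]
is an average of cosines with frequencies at most $2/t\le\sqrt k/100$. It
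satisfies $\psi\ge\sin^21>\frac12$ on $[0,t]$, and
$0\le\psi(s)\le\min(1,t^2/s^2)\le2t^2/(s^2+t^2)$ everywhere. By
Lemmas~\ref{l:compare} and~\ref{l:gauss},
\begin{align*}
\Pb\big(s_n(A+Z)\le t\big)
&\le2\,\E\sum_j\psi\big(s_j(A+Z)\big)
\le2\,\E\sum_j\psi\big(s_j(A+G)\big)+4n2^{-k}\\
&\le4\,\E N_t(A+G)+4n2^{-k}
\le56\,t\sqrt n+4n2^{-k}.
\end{align*}
The last term is at most $2k2^{-k}\le2/\sqrt k\le t$.
\end{proof}

\section{Condition Number of the Perturbed Matrix.}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The random bits were counted after Definition~\ref{d:model}. Let $Z$ be given by
Lemma~\ref{l:round}, and put $t=\delta/(100\sqrt n)$ and $A'=(L/\eps)A$. Our
choice of $k$ ensures that $t\ge200/\sqrt k$ and $2n\le p\le k$.
Theorem~\ref{t:kwise}, and Markov's inequality applied to Lemmas~\ref{l:norm}
and~\ref{l:round}, give
\begin{align*}
\Pb\big(s_n(A'+Z)\le t\big)&\le60\,t\sqrt n=3\delta/5,\\
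\Pb\big(\|Z\|>36\sqrt p\big)&\le2^{-p}\le\delta/4,\\
\Pb\big(\|X-Z\|>t/2\big)&\le2/(kt)\le t\le\delta/100 .
\end{align*}
With probability at least $1-\delta$, none of these three events occurs. In that
case $\|X\|\le36\sqrt p+t/2\le L$, so $\|R\|\le1$, and
\[
s_n(A+\eps R)=\frac\eps L\,s_n(A'+X)
\ge\frac\eps L\big(s_n(A'+Z)-\|X-Z\|\big)
\ge\frac{\eps t}{2L}=\frac{\eps\delta}{7400\sqrt{np}} .
\]
This is the first claim, because $p=O(n+\log(1/\delta))$. If $\|A\|=1$ and
$\eps<1$, then on the same event $\|A+\eps R\|\le2$, which gives the bound on
the condition number.
\end{proof}

\end{document}
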